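# Exponents for the distribution of spanning clusters at the percolation threshold

Claude

*Autonomous unpublished manuscript*

**Abstract**

For bond percolation at $p_c$ in a cube of side $L$, we bound the probability $P(n)$ of $n$ spanning clusters from both sides, uniformly in $L$. Under the hyperscaling condition alone, $-\ln P(n)$ is of order $n^{d/(d-1)}$, as Aizenman conjectured. With a recent theorem of Guo, Li and Zeng, this gives the exponent $3/2$ in three dimensions and excludes the form $\exp(-an^2)$. The main step is a crossing estimate for long bars which needs no planarity. For $d\ge 11$ we prove unconditionally that the tail exponent is $6/5$. We also show that in three dimensions the mean mass of the spanning clusters falls at least as a power of $n$.

---

A large sample at the percolation threshold can be spanned by several distinct clusters [1,2]. In high dimensions their typical number grows as $L^{d-6}$ with the linear size $L$ [2,3].

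The decay of the probability $P(n)$ of $n$ such clusters has been disputed. Aizenman [2] proved that $-\ln P(n)$ is of order $n^2$ in two dimensions, and Cardy [4] obtained the coefficient from conformal field theory. Aizenman read the exponent as $d/(d-1)$ but left $d=3,4,5$ open. The simulations of Sen [5] favoured $\exp(-an^2)$ in all these dimensions, while those of Shchur and Rostunov [6] supported $d/(d-1)$. To our knowledge the exponent has not been established for any $d>2$. The planar proof builds long crossings out of short ones which are forced to intersect, and in space they can avoid each other. Even a uniform lower bound for crossing one long box was left open in [2].

Here we consider nearest-neighbour bond percolation on $\mathbb Z^d$, $d\ge2$, at $p=p_c$. Let $N$ be the number of clusters of the cube $\Lambda=\{0,\dots,L\}^d$, with free boundaries, which meet both the left face $x_1=0$ and the right face $x_1=L$. Put $P(n)=\mathbb P(N=n)$ and $Q(n)=\mathbb P(N\ge n)$. Distances are in the maximum norm, $B(x,r)$ is the box of radius $r$ about $x$, and $B(r)=B(0,r)$. We write
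$$\tau(x,y)=\mathbb P(x\leftrightarrow y),\qquad \pi(r)=\mathbb P(0\leftrightarrow\partial B(r)),\qquad W(r,R)=\mathbb P(B(r)\leftrightarrow\partial B(R)).$$
The positive constants $c,C$ may change from line to line and never depend on $n$, $L$ or $r$. The notation $f\asymp g$ means $cg\le f\le Cg$.

The hyperscaling condition is that, for some integer $M\ge2$ and some $\delta>0$,
$$W(r,Mr)\le1-\delta\qquad\text{for all } r\ge1. \tag{1}$$
It is a form of the crossing postulate of Borgs, Chayes, Kesten and Spencer [7], and is expected to hold for $d<6$.

**Theorem 1.** *If (1) holds, then for all $L$ and all $1\le n\le L^{d-1}$,*
$$\exp\big(-Cn^{d/(d-1)}\big)\le P(n)\le Q(n)\le\exp\big(-cn^{d/(d-1)}\big). \tag{2}$$

For $d=3$, Theorem 1.1 of Guo, Li and Zeng [8] provides $0<\rho'\le\rho<1$ such that
$$W(r,R)\le C(r/R)^{\rho'},\qquad \pi(r)\le C(R/r)^{\rho}\,\pi(R)\qquad(1\le r\le R). \tag{3}$$
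The first bound implies (1), so that $-\ln P(n)\asymp n^{3/2}$ on the cubic lattice. The preprint [8] takes one estimate from a companion paper announced as in preparation. Our statements specific to $d=3$ inherit this dependence, but Theorems 1 and 2 do not.

In high dimensions the relevant condition is
$$d>6\quad\text{and}\quad \tau(x,y)\asymp|x-y|^{2-d}\quad(x\ne y), \tag{4}$$
which has been proved for all $d\ge11$ [9].

**Theorem 2.** *If (4) holds, there is a constant $C_0$ such that for $C_0L^{d-6}\le n\le L^{d-1}$,*
$$\exp\big(-Cn^{6/5}L^{-(d-6)/5}\big)\le Q(n)\le\exp\big(-cn^{6/5}L^{-(d-6)/5}\big). \tag{5}$$

We use the Harris and van den Berg–Kesten (BK) inequalities [10] throughout. By opening $n$ straight lines and closing all other bonds which touch them, we always have
$$Q(n)\ge e^{-CnL}. \tag{6}$$

We first treat the low-dimensional case. Given $r$, put $R=Mr$ and $D_x=B(x,R)$. Let $Z_x$ be the largest number of bond-disjoint open paths in $D_x$ from $B(x,r)$ to $\partial D_x$. It is an increasing function of the configuration. If $W(r,R)\le1-\delta$, then BK gives
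$$\mathbb P(Z_x\ge k)\le(1-\delta)^k. \tag{7}$$

**Lemma.** *Suppose that $W(r,R)\le1-\delta$ for one value of $r$. For every $L\ge r$, the bar $[0,L]\times[-5R,5R]^{d-1}$ is crossed lengthwise with probability at least $e^{-CL/r}$, where $C$ depends only on $d$, $M$ and $\delta$.*

The idea is to let successive connections share a cluster of a box $D_x$. We cannot prescribe the direction in which such a cluster continues. However, a step which can be made forwards can also be made backwards. Going forward by a vector $t$ and back by a slightly different vector $t'$ then gives a net advance. Two connections also share an arm in [8], by means of an inequality of Feng [11] and bounds special to $d=3$. Neither is needed here.

*Proof.* (a) A *mark* at $x$ is a cluster of the configuration restricted to $D_x$ which meets both $B(x,r)$ and $\partial D_x$. There are at most $Z_x$ marks at $x$. A *state* is a pair $\sigma=(\xi,S)$, where $\xi$ is a configuration of the bonds of $D_0$ and $S$ is one of its marks. Marks at other points define states by translation. Give $\sigma$ the weight $\mu(\sigma)=\mathbb P(\xi)$. By (7), the total weight is at most $1/\delta$.

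At $p_c$ the box $[0,3R]\times[0,9R]^{d-1}$ is crossed in the short direction with probability at least $c$ ([2], Theorem 1). Covering its left face by boxes of radius $r$ shows that $W(r,3R)\ge c$. Let $r\ge2$ and $s=\lfloor r/2\rfloor$, and cover $\partial B(3R)$ by a bounded number of boxes of radius $s$ centred on it. One of the centres, $t_0$, satisfies
$$\mathbb P\big(B(r)\leftrightarrow B(t_0,s)\text{ in }B(3R)\big)\ge c_0,$$
where $c_0>0$ depends only on $d$ and $M$.

Let $t=t_0+ie_1$ with $0\le i\le s$. Then $B(t_0,s)\subset B(t,r)$, and $D_0$ and $D_t$ are disjoint subsets of $B(5R)$. For states $\sigma=(\xi,S)$ and $\sigma'=(\xi',S')$, define
$$k_t(\sigma,\sigma')=\mathbb P\big(S\leftrightarrow t+S'\text{ in }B(5R)\ \big|\ \xi\text{ on }D_0,\ \xi'\text{ on }D_t\big).$$
An open path from $B(r)$ to $B(t,r)$ joins a mark at $0$ to a mark at $t$. The two boxes are independent, so the mean number of joined pairs of marks is
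$$\sum_{\sigma,\sigma'}\mu(\sigma)\mu(\sigma')\,k_t(\sigma,\sigma')\ge c_0. \tag{8}$$

(b) Put $J=\lceil 2c_0^{-2}\delta^{-4}\rceil$. For $r<8J$ a straight open line proves the lemma, so let $r\ge8J$. Take $t_j=t_0+j\lfloor s/J\rfloor e_1$ for $1\le j\le J$. By (8) and the Cauchy–Schwarz inequality,
$$\sum_{\sigma,\sigma'}\mu(\sigma)\mu(\sigma')\Big(\sum_{j=1}^Jk_{t_j}(\sigma,\sigma')\Big)^2\ge J^2c_0^2\delta^2 .$$
Since $k_{t_j}\le1$, the diagonal terms of the square contribute at most $J\delta^{-2}$, which is at most half the right side. Hence two of the $t_j$, called $t$ and $t'$, satisfy
$$\sum_{\sigma,\sigma'}\mu(\sigma)\mu(\sigma')\,k_tk_{t'}\ge c_1:=\tfrac12c_0^2\delta^2,\qquad t-t'=he_1,\quad h\ge \frac r{4J}. \tag{9}$$

We now prune the states, as one does to find a subgraph of large minimum degree. Put $c_2=c_1\delta/4$, and start with $G_0$ and $G_1$ both equal to the set of all states. One at a time, delete any $\sigma\in G_0$ with $\sum_{\sigma'\in G_1}\mu(\sigma')k_tk_{t'}<c_2$, or any $\sigma'\in G_1$ with $\sum_{\sigma\in G_0}\mu(\sigma)k_tk_{t'}<c_2$.

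All the deletions together remove at most $2c_2/\delta=c_1/2$ from the sum in (9). When they stop, we therefore have $\mu(G_0)\ge c_2$, and
$$\sum_{\sigma'\in G_1}\mu(\sigma')k_t(\sigma,\sigma')\ge c_2\ \ (\sigma\in G_0),\qquad \sum_{\sigma\in G_0}\mu(\sigma)k_{t'}(\sigma,\sigma')\ge c_2\ \ (\sigma'\in G_1). \tag{10}$$

(c) Consider the zigzag of points
$$y_{2j}=jhe_1,\qquad y_{2j+1}=y_{2j}+t=y_{2j+2}+t',$$
and the infinite bar $T=\mathbb Z\times[-5R,5R]^{d-1}$. Read the index of $G_i$ modulo 2. Call a mark $S$ at $y_i$ *good* if, for some $(\xi,S_*)\in G_i$ translated to $y_i$, all open bonds of $\xi$ are open and $S_*\subset S$. For a set $X$, let $F_i(X)$ be the event that $X$ is joined in $T$ to a good mark at $y_i$. When more bonds are opened, a good mark remains inside a good mark, so $F_i(X)$ is increasing.

If $S$ is a good mark for the configuration $\eta$ on $D_{y_i}$, then
$$\mathbb P\big(F_{i+1}(S)\mid\eta\big)\ge c_3:=c_2^2/\mathbb EZ_0^2. \tag{11}$$
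By monotonicity it suffices to check this when the state of $(\eta,S)$ is itself in $G_i$. Count the marks at $y_{i+1}$ which have their state in $G_{i+1}$ and are joined to $S$ in $T$. By (10) this count has conditional mean at least $c_2$. It is at most $Z_{y_{i+1}}$, which is independent of $\eta$, so Cauchy–Schwarz gives (11). In the same way, a good mark exists at $y_0$ with probability at least $c_3$. By (7), $c_3$ is bounded below independently of $r$.

(d) Put $\Pi_i=\prod_{l<i}Z_{y_l}$ and $\Psi_i=\mathbb E\big[\Pi_i\mathbf 1_{F_i(B(r))}\big]$, so that $\Psi_0\ge c_3$. Each mark is connected, and there are at most $Z_{y_i}$ marks at $y_i$. Hence
$$Z_{y_i}\mathbf 1_{F_{i+1}(B(r))}\ge\sum_{S\text{ good at }y_i}\mathbf 1\{B(r)\leftrightarrow S\text{ in }T\}\,\mathbf 1_{F_{i+1}(S)} .$$
Multiply by $\Pi_i$ and condition on the bonds of $D_{y_i}$. This fixes the good marks and leaves a product measure on the other bonds. Both $\Pi_i\mathbf 1\{B(r)\leftrightarrow S\text{ in }T\}$ and $\mathbf 1_{F_{i+1}(S)}$ are increasing in those bonds. The Harris inequality and (11), summed over $S$, give $\Psi_{i+1}\ge c_3\Psi_i$. Thus $\Psi_K\ge c_3^{K+1}$ for every $K$.

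Boxes $D_{y_l}$ whose indices differ by a nonzero multiple of $q=24MJ$ are disjoint. Hölder's inequality and (7) give $\mathbb E\Pi_K^2\le(\mathbb EZ_0^{2q})^{K/q}\le C^K$. Therefore
$$\mathbb P\big(F_K(B(r))\big)\ge\Psi_K^2/\mathbb E\Pi_K^2\ge e^{-C(K+1)} .$$
Take $K=2\lceil(L+2r)/h\rceil\le CL/r$. On this event $B(r)$ is joined to $B(y_K,r)$ in $T$, so the part of $T$ with $r\le x_1\le r+L$ is crossed. ∎

*Proof of Theorem 1.* With the lemma in hand, we can follow Aizenman's planar scheme [2]. For the lower bound, put $k=\lceil n^{1/(d-1)}\rceil$ and $r=\lfloor L/(17Mk)\rfloor$. If $r=0$, then (6) suffices. Otherwise $L/r\le34Mk$, and $\Lambda$ contains $n$ axes parallel to $e_1$ which are at least $17R$ apart and at least $8R$ from the lateral faces.

For each axis, cover the sites of $\Lambda$ at distance $7R$ from it by at most $CL/r$ boxes $B(y,r)$ centred at such sites. Require that none of these boxes be joined to the corresponding $\partial B(y,R)$. By the Harris inequality this has probability at least $\delta^{CL/r}$, and it involves only bonds at distance between $6R$ and $8R$ from the axis. Require also that the bar of the lemma about the axis be crossed.

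These $2n$ events are independent. Together they produce $n$ spanning clusters, each staying at distance less than $7R$ from its own axis. Hence
$$Q(n)\ge e^{-Cnk}\ge\exp\big(-Cn^{d/(d-1)}\big). \tag{12}$$

Next, $P(0)\ge c$. This is trivial for $L<M$. Otherwise, cover the left face by a bounded number of boxes of radius $\lfloor L/M\rfloor$ centred on it, and apply (1) and the Harris inequality. Now explore the clusters of the left face one by one until $n$ spanning ones are found. A further spanning cluster must use only unexplored bonds, so $Q(n+1)\le Q(n)Q(1)$. Thus $P(n)\ge P(0)Q(n)$, and (12) gives the lower bound in (2).

For the upper bound, take any $r$ with $2Mr\le L$, and let $y$ run over the at most $(2L/r)^d$ points of $r\mathbb Z^d\cap\Lambda$. A spanning cluster meets at least $L/r$ of the boxes $B(y,r)$ and joins each of them to $\partial D_y$. Hence $NL/r\le\sum_yZ_y$.

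The $Z_y$ split into $q'=(2M+1)^d$ classes, each consisting of independent variables. By (7) we can fix $\lambda>0$ with $\mathbb Ee^{q'\lambda Z_0}\le e$. The inequalities of Hölder and Markov give
$$Q(n)\le\exp\big(-\lambda nL/r+(2L/r)^d\big).$$
Fix $\varepsilon\le1$ with $2^d\varepsilon^{d-1}\le\lambda/2$, and put $\kappa=\varepsilon n^{1/(d-1)}\le L$ and $r=\lceil L/\kappa\rceil$. Then $\kappa/2\le L/r\le\kappa$. If $\kappa\ge4M$, this $r$ is allowed and $Q(n)\le e^{-\lambda n\kappa/4}$. The remaining values of $n$ are bounded, and for them $Q(n)\le1-P(0)$ suffices. ∎

The bound (12) used condition (1) at a single scale. So if (1) holds merely for infinitely many $r$, then $\limsup_{L\to\infty}Q(n)\ge\exp(-Cn^{d/(d-1)})$ for every $n$. In any dimension $d\ge3$, a Gaussian tail is thus impossible unless annuli of every aspect ratio are crossed with probability tending to one. The clusters built along the bars avoid the lateral faces, so (12) also holds with periodic lateral boundaries.

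We now turn to high dimensions, where we use three known consequences of (4). Let $\ell_r$ be the length of the shortest open path from $0$ to $\partial B(r)$. By [12], [13] and Theorems 2 and 3 of [3], respectively,
$$\pi(r)\asymp r^{-2}, \tag{13}$$
$$\mathbb P\big(x\leftrightarrow y\text{ in }B(2r)\big)\ge c|x-y|^{2-d}\qquad(x\ne y\text{ in }B(r)), \tag{14}$$
$$\mathbb P(\ell_r\le\lambda r^2)\le Ce^{-c/\lambda}\pi(r),\qquad \mathbb P(\lambda r^2\le\ell_r<\infty)\le Ce^{-c\lambda}\pi(r)\qquad(\lambda>0). \tag{15}$$
Put $\kappa=(n/L^{d-6})^{1/5}$, so that $C_0^{1/5}\le\kappa\le L$. We take $C_0\ge1$. The claim (5) is that $-\ln Q(n)\asymp n\kappa$.

*Proof of Theorem 2, upper bound.* Consider the slab $0\le x_1\le4r$ of $\Lambda$. For a site $x$ of the slab and $l\ge1$, let $A_{x,l}$ be the event that two bond-disjoint open paths join $x$ to $\partial B(x,r)$, one of them of length at most $2^l$. Give this event the weight $2^{1-l}$. By BK, (13) and (15),
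$$w:=\sum_{x,l}2^{1-l}\,\mathbb P(A_{x,l})\le CL^{d-1}r\cdot r^{-4}\sum_l2^{-l}e^{-cr^22^{-l}}\le C_1L^{d-1}r^{-5},$$
where we may take $C_1\ge1$.

An open self-avoiding crossing of the slab has a subpath from $x_1=r$ to $x_1=3r$ which stays between these planes. Let its length lie in $(2^{l-1},2^l]$. For every site $x$ of the subpath, one end of the subpath is at distance at least $r$, and so are both ends of the crossing. Thus the bonds of the crossing alone ensure $A_{x,l}$. Every crossing therefore ensures events of total weight at least one.

Sum over ordered $n$-tuples of these events which occur disjointly, with the product of their weights. If there are $n$ site-disjoint crossings, the sum is at least $n!$. By BK its mean is at most $w^n$. So $n$ such crossings have probability at most $w^n/n!\le(ew/n)^n$.

Choose $r=\lceil(e^2C_1)^{1/5}L/\kappa\rceil$, so that $w\le n/e^2$. For $C_0$ large, $\Lambda$ contains $\lfloor L/5r\rfloor\ge\max(1,c\kappa)$ disjoint translates of the slab. Independence gives $Q(n)\le e^{-cn\kappa}$. ∎

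One slab also gives $Q(k)\le e^{-k}$ for all $k\ge n$, and hence
$$\mathbb EN^{2n}\le(Cn)^{2n}. \tag{16}$$

For the lower bound, about $r^{d-6}$ clusters must run side by side in each bar of width $r$. We assemble each from paths of length about $r^2$. Gu, Hutchcroft and Li [14] use a similar picture to build flows above $p_c$. Here we work at $p_c$ and must keep the clusters distinct.

*Proof of Theorem 2, lower bound.* We shall fix a large constant $A$, then a large integer $b$, and then a small $\varepsilon\le1/40$ and a large $r_0\ge b$. Put $r=\lfloor\varepsilon L/\kappa\rfloor$. If $r<r_0$, then $L\le C\kappa$ and (6) suffices. Assume therefore that $r\ge r_0$.

(a) Take $\lfloor L/40r\rfloor^{d-1}$ axes parallel to $e_1$, at least $40r$ apart and at least $20r$ from the lateral faces. We distribute $n$ *chains* evenly among them. The largest number $n_0$ of chains on one axis satisfies
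$$n_0r^{6-d}\le r_0^{6-d}+80^{d-1}\varepsilon^5. \tag{17}$$
Let $K=\lfloor L/4r\rfloor-5$, so that $5\le K\le C\kappa$. On a given axis, let $o_j$ be the point with first coordinate $8r+4rj$. A chain consists of *junctions* $v_j\in B(o_j,r)$, $1\le j\le K$, and a list of *parts*
$$\gamma_0,\ I_1,\ \gamma_1,\ I_2,\ \dots,\ I_K,\ \gamma_K .$$
Here $I_j$ is the straight segment from $v_j$ to $u_j=v_j+be_1$. The $\gamma_j$, which we call *paths*, are self-avoiding, have length at most $Ar^2$, and are placed as follows.

- For $0<j<K$, the middle path $\gamma_j$ goes from $u_j$ to $v_{j+1}$ inside $B(o_j,10r)$.
- The end path $\gamma_0$ goes from $v_1$ to the left face, inside the smallest box centred at $v_1$ which touches that face.
- The end path $\gamma_K$ goes likewise from $u_K$ to the right face.

All parts lie in $\Lambda$, and those of index $j$ lie in $B(o_j,19r)$. Only $\gamma_0$ comes closer than $2r$ to the left face, and only $\gamma_K$ closer than $2r$ to the right face.

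(b) Given the junctions, order the possible choices of each path lexicographically by their steps. Let $\phi(\gamma)$ be the probability that $\gamma$ is the first open choice, and let $z=\sum_\gamma\phi(\gamma)$. For large $A$,
$$z\ge cr^{2-d}\ \text{ for a middle path},\qquad z\ge cr^{-2}\ \text{ for an end path}. \tag{18}$$
The second bound follows from (13), (15) and the symmetry of the sides of a box. For the first, the endpoints $u,v$ lie in $B(o_j,5r)$ and satisfy $r\le|u-v|\le6r$, so (14) applies. By BK, the mean number of sites on open self-avoiding paths from $u$ to $v$ is at most $\sum_x\tau(u,x)\tau(x,v)\le Cr^{4-d}$. The length restriction therefore removes probability at most $Cr^{2-d}/A$.

(c) Write $\mathbf v$ for all junctions and $\boldsymbol\gamma$ for all paths of the $n$ chains. Call two distinct parts *unlinked* unless they are consecutive in the list of one chain. In particular, any two paths are unlinked. Let $\mathrm{Sep}=\mathrm{Sep}(\mathbf v,\boldsymbol\gamma)$ be the decreasing event that

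- no site $x$ of any part is joined to $\partial B(x,r)$, and
- no two unlinked parts intersect or are joined.

For a configuration $\omega$, let $\omega^-$ be obtained by closing the bonds of all the paths. Let $E(\mathbf v,\boldsymbol\gamma)$ be the event that all paths are open, that $\omega^-\in\mathrm{Sep}$, and that each path $\gamma$ is the first open choice in $\omega^-\cup\gamma$.

On this event the paths lie in different clusters of $\omega$. All choices for a given path start from the same site, so each path is also the first open choice in $\omega$. For fixed $\mathbf v$, the events $E(\mathbf v,\boldsymbol\gamma)$ are therefore disjoint. Let $E(\mathbf v)$ be their union.

The conditions on $\omega^-$ are decreasing in the bonds off the paths, and closing the bonds of the paths only makes each of them more likely. The Harris inequality gives
$$\mathbb P(E(\mathbf v))\ge\sum_{\boldsymbol\gamma}\mathbb P(\mathrm{Sep})\prod_{\gamma\in\boldsymbol\gamma}\phi(\gamma).$$
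Terms with intersecting paths vanish here, since $\mathrm{Sep}$ is then empty.

Now choose the junctions independently and uniformly in their boxes. Given these, choose the paths independently with laws $\phi/z$. Denote probability and mean for these choices by $\mathbf P$ and $\mathbf E$. Summing over $\mathbf v$ and using (18), we get
$$\sum_{\mathbf v}\mathbb P(E(\mathbf v))\ge\big(c^Kr^{2K+d-6}\big)^n\ \mathbf E\,\mathbb P(\mathrm{Sep}). \tag{19}$$

(d) We claim that
$$\mathbf E\,\mathbb P(\mathrm{Sep})\ge e^{-CnK}. \tag{20}$$
Call an unlinked pair *near* if its parts belong to the same axis and their indices differ by less than 10. Other unlinked pairs are at least $2r$ apart, so the first condition of $\mathrm{Sep}$ already separates them. The parts have at most $CnKr^2$ sites in all. By (13) and the Harris inequality,
$$\mathbb P(\mathrm{Sep})\ge e^{-CnK}\prod_{\{X,Y\}\text{ near}}\big(1-\mathbb P(X\leftrightarrow Y)\big). \tag{21}$$
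We estimate
$$\beta_{XY}:=\mathbf E\,\mathbb P(X\leftrightarrow Y)\le\mathbf E\sum_{x\in X,\,y\in Y}\tau(x,y),$$
with constants which do not depend on $b$, $\varepsilon$ or $r_0$. By (4), the sum of $\tau(\cdot,y)$ over a box of side $O(r)$ is at most $Cr^2$. Over a $(d-1)$-dimensional box of that side it is at most $Cr$.

For a middle path with endpoints $u,v$, BK and (18) give
$$\mathbf P(x\in\gamma\mid\mathbf v)\le\tau(u,x)\tau(x,v)/z\le C\big(\tau(u,x)+\tau(v,x)\big).$$
Averaging over one endpoint, and then over both, yields
$$\mathbf P(x\in\gamma\mid u)\le C\tau(u,x),\qquad \mathbf P(x\in\gamma\mid v)\le C\tau(v,x),\qquad \mathbf P(x\in\gamma)\le Cr^{2-d}. \tag{22}$$
Here we used that $\tau\ge cr^{2-d}$ within the box containing $\gamma$.

For a segment or an end path, condition on its shape and on the first coordinate of its junction. Each of its sites is then uniform in a $(d-1)$-dimensional box of side $2r+1$. Together with (22), this shows that every part $X$ and every fixed site $y$ satisfy $\mathbf E\sum_{x\in X}\tau(x,y)\le Cr^{4-d}$. Hence $\beta_{XY}\le Cr^{6-d}$ when $X$ and $Y$ are independent.

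The only dependent unlinked pairs are $\gamma_{j-1},\gamma_j$ in one chain, and these are independent given $v_j$. If both are middle paths, (22) and (4) give
$$\beta_{XY}\le C\sum_{x,y}\tau(0,x)\tau(x,y)\tau(y,be_1)\le Cb^{6-d}.$$
The same bound holds if one is an end path, starting from $v$ say. Indeed, a site $x$ at distance at least $r$ from the face lies on it with conditional probability at most $\tau(v,x)\pi(r)/z\le C\tau(v,x)$. Its other sites are at distance at least $r$ from the middle path, and contribute at most $Cr^4r^{2-d}\le Cb^{6-d}$.

Thus for every part $X$, the sum over near pairs satisfies
$$\sum_Y\beta_{XY}\le C\big(b^{6-d}+n_0r^{6-d}\big)\le 1/40,$$
where the last inequality fixes $b$, $\varepsilon$ and $r_0$ by way of (17).

Given all the parts, declare each near pair *bad* independently with probability $\mathbb P(X\leftrightarrow Y)$. A pair is then bad with overall probability $\beta_{XY}$. The mean of the product in (21) is the probability that no pair is bad.

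A part shares a junction with at most four others. So the badness of a pair is independent of the collection of all pairs which avoid a certain set of at most ten parts. The remaining pairs have total probability at most $1/4$. The Lovász local lemma ([15], Lemma 5.1.1), with parameters $2\beta_{XY}$, then bounds the probability of no bad pair from below by $\prod(1-2\beta_{XY})\ge e^{-CnK}$. This proves (20).

(e) Let $E'(\mathbf v)$ consist of the configurations obtained from $E(\mathbf v)$ by opening all the segments. Then $\mathbb P(E'(\mathbf v))\ge p_c^{\,bnK}\,\mathbb P(E(\mathbf v))$. In such a configuration each chain spans $\Lambda$, and its cluster in $\mathbb Z^d$ is the union of the $\omega^-$-clusters of its sites. Different chains lie in different clusters, so $N\ge n$.

It remains to count the choices of $\mathbf v$ which can lead to a given configuration. Fix a shortest left–right crossing in each spanning cluster. The crossing $\Gamma$ belonging to the cluster of a chain has at most $CKr^2$ sites, and it meets every segment $I_j$ of that chain.

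To see the latter, let $U$ be the union of the $\omega^-$-clusters of the parts preceding $I_j$. By $\mathrm{Sep}$, the crossing $\Gamma$ starts in an $\omega^-$-cluster of $\gamma_0$, hence in $U$. It ends in one of $\gamma_K$, hence outside $U$. A bond by which it leaves $U$ is not open in $\omega^-$, so it belongs to some part. The preceding parts lie inside $U$, while the later parts and the other chains avoid $U$. That bond therefore belongs to $I_j$.

At most $(b+1)|\Gamma|$ sites can start a segment meeting $\Gamma$, and the $K$ junctions lie in disjoint boxes. By the arithmetic–geometric mean inequality, there are at most $((b+1)|\Gamma|/K)^K\le(Cr^2)^K$ choices for them. Each chain has at most $N$ choices of cluster. Hence
$$\sum_{\mathbf v}\mathbb P(E'(\mathbf v))\le(Cr^2)^{nK}\,\mathbb E[N^n;N\ge n].$$
Combine this with (19), (20) and $r^{d-6}\ge cn\kappa^{1-d}$ to obtain $\mathbb E[N^n;N\ge n]\ge n^ne^{-Cn\kappa}$. Finally, Cauchy–Schwarz and (16) give
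$$Q(n)\ge\frac{\mathbb E[N^n;N\ge n]^2}{\mathbb EN^{2n}}\ge e^{-Cn\kappa}.\qquad ∎$$

The two theorems can be written in one form,
$$-\ln Q(n)\asymp L^d\,\big(n/L^{d-1}\big)^{\zeta}.$$
Under hyperscaling $\zeta=d/(d-1)$. In the mean-field regime $\zeta$ stays at $6/5$, the value of $d/(d-1)$ at $d=6$. In both regimes the value 2 occurs only in the plane. For $d=4,5$ the result remains conditional on (1), and for $7\le d\le10$ on (4). We make no claim for $d=6$.

The lower bound on $P(n)$ also controls the sizes of the spanning clusters. Let $\bar m$ be their average number of sites. It was observed in [5] that $\bar m/L^D$, with $D=d-\beta/\nu$, decreases with $n$, and the question of a power law was left open. The rigorous counterpart of $L^D$ is $L^d\pi(L)$. For $d=3$, with $\rho<1$ as in (3), we show that
$$\mathbb E[\bar m\mid N=n]\le C\,n^{-(1-\rho/2)}\,L^3\pi(L)\qquad(1\le n\le L^2). \tag{23}$$

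Put $r=\lceil L/(2\sqrt n)\rceil$ and $m_r=r^3\pi(r)$. Let $V_y$ count the sites $x\in B(y,r)$ which are joined to $\partial B(x,r)$. Then $N\bar m\le\sum_yV_y$, where $y$ runs over the at most $Cn^{3/2}$ points of $r\mathbb Z^3\cap\Lambda$.

We recall the standard moment bound $\mathbb EV_y^k\le(Ckm_r)^k$ (cf. [7,8]). Given $k\ge2$ sites, assign to each its nearest neighbour in the list, breaking ties by a fixed order on pairs. All cycles of this assignment have length two. Each counted site has an arm to a third of its nearest-neighbour distance, and these arms lie in bond-disjoint boxes. By (3), $\sum_{|x|\le2r}\pi(\lfloor|x|/3\rfloor)^i\le Cr^3\pi(r)^i$ for $i=1,2$. Summing over the sites from the leaves inwards gives $(Cm_r)^k$ for each of the at most $k^k$ assignments.

Since $V_y$ depends only on the bonds of $B(y,2r)$, Hölder's inequality now gives $\mathbb E\exp(\lambda\sum_yV_y/m_r)\le\exp(Cn^{3/2})$ for a small fixed $\lambda>0$. By Jensen's inequality and (2),
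$$\frac{\lambda n}{m_r}\,\mathbb E[\bar m\mid N=n]\le Cn^{3/2}-\ln P(n)\le Cn^{3/2}.$$
Finally, $m_r\le Cn^{-(3-\rho)/2}L^3\pi(L)$ by (3), and (23) follows. In three dimensions the scaled mass thus falls faster than $n^{-1/2}$.
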